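\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Limit sets and the essential spectrum]{Limit sets and the essential spectrum of bounded minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a bounded $m$-submanifold with bounded mean curvature has discrete spectrum if $\Hh^m$-almost every point of its limit set admits a barrier, in particular if the limit set is $\Hh^m$-null. This proves a conjecture of Bessa, Jorge and Mari. For complete bounded minimal surfaces we find the best lower bound for the essential spectrum in terms of the limit set, and show that it is attained for every compact set, up to a set of zero area. We also show that Yau's question has a positive answer for all complete minimal surfaces properly immersed in a bounded convex domain exactly when the boundary of the domain contains no flat disk.
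\end{abstract}

\maketitle

\section{Introduction}

Whether a noncompact Riemannian manifold has discrete spectrum is decided by the geometry of its ends. For a bounded submanifold $\varphi\colon M\to N$ the ends leave a trace in the ambient space, the \emph{limit set} $\lim\varphi$, which consists of the limits of $\varphi$ along divergent sequences of $M$. It is natural to ask how much of the spectrum can be read from this compact set.

The problem goes back to Yau \cite{Yau}, who asked whether the complete bounded minimal surfaces found by Nadirashvili \cite{Nad} have discrete spectrum. Mart\'in and Morales \cite{MM} later constructed complete minimal disks properly immersed in any convex domain of $\R^3$. Bessa, Jorge and Montenegro \cite{BJMo} answered the question for balls. They proved discreteness for a complete $m$-submanifold properly immersed in a regular geodesic ball of radius $r$ when $\sup|H|<mC_b(r)$. Here $H$ is the trace of the second fundamental form, and $C_b(r)$ is the lower bound for the principal curvatures of the boundary sphere given by Hessian comparison. See \cite{Sal,GLMM} for extensions.

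Bessa, Jorge and Mari \cite{BJM1} observed that properness cannot simply be dropped, since infinite coverings have essential spectrum. They replaced it by a condition on the size of the limit set. The strongest result of this kind known to us is \cite[Theorem 7]{BJM2}, for $\varphi\colon M^m\to\Omega\subset\R^n$ with $\diam(\Omega)\sup|H|<m$. It requires $\lim\varphi\cap\Omega$ to be null for the Hausdorff gauge $t^2|\log t|$ if $m=2$, and $t^2$ if $m\ge3$. If the limit set reaches $\partial\Omega$, it also requires a uniform strict curvature bound on $\partial\Omega$. They conjectured that the gauge $t^m$ suffices \cite[Conjecture 10]{BJM2}.

We prove this conjecture, and for minimal surfaces we go on to the optimal statement. The simplest of our results settles Yau's question in all the bounded domains considered by Mart\'in and Morales.

\begin{theorem}\label{thmConvex}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded convex domain. If $\partial\Omega$ contains no flat $2$-disk, then every minimal surface properly immersed in $\Omega$ has discrete spectrum. If $\partial\Omega$ contains a flat $2$-disk, then some complete minimal disk properly immersed in $\Omega$ has nonempty essential spectrum.
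\end{theorem}

The first half is a case of a general criterion. Fix $m$ and $h\ge0$. A point $x$ of a compact set $\Lambda\subset N$ is a \emph{barrier point} if for every $\sigma>0$ there are a relatively compact open set $B\ni x$ and a function $F$, of class $C^2$ near $\overline B$, such that
\begin{equation}\label{barrier}
\begin{gathered}
F(x)>0,\qquad F<\sigma\ \text{ on }\Lambda\cap\overline B,\qquad F<0\ \text{ on }\Lambda\cap\partial B,\\
\tr_S\Hess F\ge 1+h|\nabla F|\quad\text{for every $m$-plane $S$ at every point of }\overline B.
\end{gathered}
\end{equation}

\begin{theorem}\label{thmMain}
Let $\varphi\colon M^m\to N^n$ be an isometric immersion with relatively compact image, and with $|H|\le h$ outside a compact set. Let $E$ be the set of points of $\lim\varphi$ that are not barrier points. If $\Hh^m(E)=0$, then $M$ has discrete spectrum. If $N=\R^n$, then in all cases
\begin{equation}\label{FK}
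2\sqrt{\inf\ess(M)}+h\ \ge\ c(m,n)\,\Hh^m(E)^{-1/m},\qquad c(m,n)>0.
\end{equation}
\end{theorem}

A point is a barrier point if, near it, $\lim\varphi$ lies on one side of a hypersurface through it whose $m$ smallest principal curvatures, towards that side, have sum greater than $h$ (Lemma \ref{lemBarrier}). So Theorem \ref{thmMain} contains the main theorem of \cite{BJMo} and proves \cite[Conjecture 10]{BJM2}, with no smallness condition on $H$ in terms of the diameter. It does not address the companion conjecture of \cite{BJM2} on truncated Laplacians. The curvature inequality has to be strict, as an infinite covering of a minimal Clifford hypersurface of a round sphere shows.

Measure alone does not decide which limit sets force discreteness: the round sphere in $\R^3$ does, and we shall see that a flat disk does not. The quantity that decides is the following. For a nonempty compact set $K\subset\R^n$ put
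\begin{equation}\label{tau}
\tau_m(K)=\sup_X\ \min_{x\in K,\ S}\ \big(\diver_SX(x)-|X^S(x)|^2\big)\in[0,\infty].
\end{equation}
Here $X$ runs over the smooth vector fields of $\R^n$, $S$ runs over the $m$-planes, $X^S$ is the projection of $X$ on $S$, and $\diver_SX=\tr_S\nabla X$.

\begin{theorem}\label{thmSharp}
Let $K\subset\R^n$ be compact and nonempty.
\begin{itemize}
\item[(a)] Every bounded minimal immersion $\varphi\colon M^m\to\R^n$ with $\Hh^m(\lim\varphi\setminus K)=0$ satisfies $\inf\ess(M)\ge\tau_m(K)$.
\item[(b)] If $n\ge3$, there is a complete connected bounded minimal surface $\varphi\colon M^2\to\R^n$ with
\[
K\subset\lim\varphi,\qquad \Hh^2(\lim\varphi\setminus K)=0,\qquad \inf\ess(M)=\tau_2(K).
\]
\end{itemize}
Hence, for $n\ge3$, all complete bounded minimal surfaces whose limit set is $K$, up to a set of zero area, have discrete spectrum if and only if $\tau_2(K)=\infty$.
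\end{theorem}

For a flat disk $K$, integration by parts shows that $\tau_2(K)$ is at most the first Dirichlet eigenvalue of $K$. Thus complete bounded minimal surfaces with essential spectrum can have limit sets of arbitrarily small area, and the null set in Theorem \ref{thmMain} cannot be replaced by a small one.

The proofs use several known ideas. Lower bounds by vector fields are due to Bessa and Montenegro \cite{BM}. Lemma \ref{lemAC} adapts Allard's monotonicity argument \cite{All} to the measures $u^2\,dv$. Theorem \ref{thmConvex} has an analogue for the $\bar\partial$-Neumann problem, due to Fu and Straube \cite{FS}. For Theorem \ref{thmSharp}(b) we glue Karcher's saddle towers \cite{Kar} along necks, in the spirit of Traizet \cite{Tra}, but we never solve a period problem. The periods are removed on abelian coverings, by combining IMS localization \cite{CFKS} with the amenability argument of Brooks \cite{Bro}. Completeness and properness come from \cite{ADFL,AFL}.

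We do not control the topology of the surfaces in Theorem \ref{thmSharp}(b). Their construction rests on the Weierstrass representation, and we have no proof of optimality in higher dimensions.

\begin{conjecture}
Let $3\le m<n$ and $\lambda>\tau_m(K)$. Then every neighborhood of $K$ contains a compact immersed minimal $m$-submanifold with boundary whose first Dirichlet eigenvalue is less than $\lambda$.
\end{conjecture}

\section{Preliminaries}

We do not assume that $M$ is complete, and we use the Friedrichs extension of $-\Delta$. Let $\lambda^*(\Omega)$ be the infimum of $\int|\nabla u|^2/\int u^2$ over $C^\infty_c(\Omega)\setminus\{0\}$. The decomposition principle \cite{DL}, in the form of Persson's formula (see \cite{BJM1}), reads
\begin{equation}\label{persson}
\inf\ess(M)=\sup\{\lambda^*(M\setminus C): C\subset M\text{ compact}\},
\end{equation}
with $\inf\emptyset=\infty$. Let $S$ denote the tangent plane of $M$. For a function $F$ and a vector field $X$ on $N$, and for $u\in C_c^\infty(M)$, we have
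\begin{gather}
\Delta(F\circ\varphi)=\tr_S\Hess F+\langle\nabla F,H\rangle,\label{lapl}\\
\int_Mu^2\diver_SX=-\int_M\big(2u\langle\nabla u,X\rangle+u^2\langle H,X\rangle\big).\label{first}
\end{gather}
We write $U_\eps(K)$ for the open $\eps$-neighborhood of $K$.

\begin{theorem}[Besicovitch, see {\cite[Theorem 2.19]{Mat}}]\label{besi}
Let $\mu,\gamma$ be finite Borel measures on $\R^q$ and $t>0$. Let $G_t$ be the set of $x$ such that $\gamma(B)\le t\mu(B)$ for all closed balls $B$ centered at $x$. Then $\mu(\R^q\setminus G_t)\le C_q\gamma(\R^q)/t$.
\end{theorem}

On $\C^n$ we write $R\cdot R'=\sum R_iR_i'$, and $|R|$ is the Hermitian norm. A nonzero vector $R$ is \emph{null} if $R\cdot R=0$. For $n\ge3$ the null vectors form a connected complex manifold that lies in no hyperplane. An immersion $\psi$ of a Riemann surface into $\R^n$ is conformal and minimal if and only if $\theta=2\partial\psi$ is holomorphic and $\theta\cdot\theta=0$; then $d\psi=\re\theta$. It is \emph{nondegenerate} if the values of $\theta$ lie in no complex hyperplane. By a \emph{compact minimal surface} we mean a conformal minimal immersion of a neighborhood of a compact connected Riemann surface with smooth nonempty boundary. The next two theorems hold for $n\ge3$ and are used only in Section \ref{secComplete}.

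\begin{theorem}[{\cite[Theorem 5.3]{AFL}}]\label{merg}
In an open Riemann surface, let $Z$ be a finite union of disjoint smoothly bounded compact domains and of disjoint smooth arcs that meet the domains only at their endpoints, transversally. Let $\psi\colon Z\to\R^n$ be smooth, and a conformal minimal immersion near the domains. Suppose that $2\partial\psi$ extends along the arcs to a smooth $(1,0)$-form with null values whose real part restricts to $d\psi$ on the arcs. Then $\psi$ can be approximated in $C^1(Z)$ by nondegenerate conformal minimal immersions of a neighborhood of $Z$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1 and Lemma 5.2]{ADFL}}]\label{adfl}
Let $\psi\colon\Sigma\to\R^n$ be a compact minimal surface.
\begin{itemize}
\item[(a)] It is a uniform limit of continuous maps $\Sigma\to\R^n$ that are complete conformal minimal immersions on $\inte\Sigma$.
\item[(b)] Let $\Omega'\Subset\Omega''$ be bounded smooth strictly convex domains. Suppose that $\psi$ is nondegenerate and that $\psi(\Sigma\setminus\inte C)\subset\Omega''\setminus\overline{\Omega'}$ for a compact domain $C\subset\inte\Sigma$. Then there are conformal minimal immersions $\tilde\psi$ of $\Sigma$ with the same inclusion, arbitrarily close to $\psi$ in $C^1(C)$, and with $\tilde\psi(\partial\Sigma)$ arbitrarily close to $\partial\Omega''$.
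\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{thmMain}}

Put $\Lambda=\lim\varphi$ and suppose that $\lambda=\inf\ess(M)<\infty$. By \eqref{persson} there are $u_j\in C_c^\infty(M)$, with supports leaving every compact set, such that
\[
\int u_j^2=1,\qquad \int|\nabla u_j|^2\le\lambda+1/j.
\]
Along a subsequence, the measures $\varphi_*(u_j^2\,dv)$ converge weakly to a probability measure $\mu$ supported in $\Lambda$. We show that $\mu$ charges neither $\Hh^m$-null sets nor barrier points. Measures of arbitrary sets are understood as outer measures.

\begin{lemma}\label{lemAC}
If $N=\R^n$, then for every set $Y$ of finite $\Hh^m$ measure and every $t>0$,
\begin{equation}\label{eqAC}
\mu(Y)\le C\,t^m\Hh^m(Y)+C\,(2\sqrt\lambda+h)/t,\qquad C=C(m,n).
\end{equation}
For any $N$, the measure $\mu$ vanishes on $\Hh^m$-null sets.
\end{lemma}

\begin{proof}
Let $N=\R^n$. We may assume that $\varphi_*\big((2|u_j||\nabla u_j|+hu_j^2)\,dv\big)$ converges weakly to a measure $\gamma$. Its mass is at most $2\sqrt\lambda+h$.

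Fix a smooth nonincreasing function $\zeta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Fix $x$ in the set $G_t$ of Theorem \ref{besi}, and put $\rho(y)=|y-x|$ and $I(r)=\int\zeta(\rho/r)\,d\mu$. The field $X(y)=\zeta(\rho/r)(y-x)$ satisfies, for every $m$-plane $S$,
\[
\diver_SX\ge m\zeta(\rho/r)+(\rho/r)\zeta'(\rho/r),\qquad |X|\le2r\zeta(\rho/r).
\]
Insert $X$ and $u_j$ in \eqref{first} and let $j\to\infty$. We get
\[
mI(r)-rI'(r)\le2r\int\zeta(\rho/r)\,d\gamma\le2rt\,I(r).
\]
The last step holds because $\zeta(\rho/r)$ is an average of indicator functions of balls centered at $x$. Hence $e^{2tr}r^{-m}I(r)$ is nondecreasing. Since $I\le1$,
\[
\mu\big(\overline{B_r(x)}\big)\le I(r)\le e^2(tr)^m\qquad\text{for }r\le1/t.
\]
By the definition of Hausdorff measure, $\mu(Y\cap G_t)\le Ct^m\Hh^m(Y)$. Theorem \ref{besi} now gives \eqref{eqAC}. If $\Hh^m(Y)=0$, we let $t\to\infty$ and obtain $\mu(Y)=0$.

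For general $N$, embed a neighborhood of $\overline{\varphi(M)}$ isometrically in a Euclidean space \cite{Nash}. By compactness the mean curvature of $M$ remains bounded, and null sets remain null. So the Euclidean case applies.
\end{proof}

\begin{lemma}\label{lemNoBar}
The set of barrier points of $\Lambda$ is $\mu$-null.
\end{lemma}

\begin{proof}
Fix $\sigma>0$. For each barrier point $x$ choose $B_x,F_x$ as in \eqref{barrier}, and let $O_x=\{y\in B_x:F_x(y)>0\}$. This is an open neighborhood of $x$.

Consider finitely many such points, and let $O$ be the union of their sets $O_x$. A compact set disjoint from $\Lambda$ has compact preimage in $M$. So, outside some compact $C\subset M$, we have $|H|\le h$ and, for each of these points,
\[
F_x\circ\varphi<\sigma\ \text{ on }\varphi^{-1}(\overline{B_x}),\qquad F_x\circ\varphi<0\ \text{ on }\varphi^{-1}(\partial B_x).
\]
On $M\setminus C$ let $w$ be the maximum of the functions $(F_x\circ\varphi)^+$, each extended by zero outside $\varphi^{-1}(B_x)$. Then $w$ is locally Lipschitz, $0\le w<\sigma$, and $\{w>0\}=\varphi^{-1}(O)\setminus C$. By \eqref{lapl}, $\Delta(F_x\circ\varphi)\ge1$ on $\varphi^{-1}(B_x)\setminus C$. A maximum of subsolutions is a subsolution, so $\Delta w$ is a nonnegative measure and $\Delta w\ge1$ on $\{w>0\}$.

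Put $v=2\sigma-w$. For large $j$,
\[
\frac1{2\sigma}\int_{\varphi^{-1}(O)}u_j^2\le\int\frac{u_j^2}{v}\,\Delta w=\int\Big\langle\nabla\frac{u_j^2}{v},\nabla v\Big\rangle\le\int|\nabla u_j|^2 .
\]
Since $O$ is open, $\mu(O)\le2\sigma\lambda$. Countably many sets $O_x$ cover all the barrier points, so these have measure at most $2\sigma\lambda$. Let $\sigma\to0$.
\end{proof}

By Lemma \ref{lemNoBar}, $\mu(E)=1$. If $\Hh^m(E)=0$, this contradicts Lemma \ref{lemAC}, so $\lambda=\infty$. If $N=\R^n$ and $\Hh^m(E)<\infty$, then \eqref{eqAC} gives $Ct^m\Hh^m(E)\ge1/2$ for all $t>2C(2\sqrt\lambda+h)$. This is \eqref{FK}, and Theorem \ref{thmMain} is proved. \qed

\begin{proof}[Proof of Theorem \ref{thmSharp}(a)]
Assume that $\lambda<\infty$. By Lemma \ref{lemAC}, $\mu$ is supported in $K$. Given $X$, the function $g(x)=\min_S(\diver_SX-|X^S|^2)(x)$ is continuous. By \eqref{first} and the Cauchy--Schwarz inequality, $\int u_j^2\,g\circ\varphi\le\int|\nabla u_j|^2$. Hence $\min_Kg\le\int g\,d\mu\le\lambda$.
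\end{proof}

\begin{lemma}\label{lemBarrier}
A point $x\in\Lambda$ is a barrier point in each of the following cases.
\begin{itemize}
\item[(a)] Near $x$, the set $\Lambda$ lies on one closed side of a $C^2$ hypersurface through $x$, whose $m$ smallest principal curvatures at $x$, towards that side, have sum greater than $h$.
\item[(b)] $h=0$, $x\in\partial\Omega$ and $\Lambda\subset\overline\Omega$, where $\Omega\subset\R^n$ is a bounded convex domain whose boundary contains no flat $m$-disk.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $d$ be the signed distance to the hypersurface, nonpositive on $\Lambda$, and let $\rho=\dist(\cdot,x)$. Put $G=d+Cd^2-c\rho^2$. If $C$ is large and $c>0$ is small, then $\tr_S\Hess G>h=h|\nabla G|$ at $x$ for all $S$. So on a small closed ball about $x$ we have $\tr_S\Hess G\ge\eta+h|\nabla G|$ for some $\eta>0$, and $G\le-c\rho^2$ at the points of $\Lambda$. Take $F=G/\eta+\sigma'$ with $\sigma'>0$ small.

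(b) Let $L$ be an affine function with $L(x)=0$ and $L<0$ on $\Omega$. The convex set $\overline\Omega\cap\{L=0\}$ lies in $\partial\Omega$, so its affine hull $P$ has dimension less than $m$. Put
\[
F=\tfrac12\dist(\cdot,P)^2+TL+\sigma/2 .
\]
Then $F(x)>0$ and $\tr_S\Hess F\ge m-\dim P\ge1$. On the compact part of $\overline\Omega$ where $\dist(\cdot,P)^2\ge\sigma$ we have $L<0$. Hence $F<\sigma$ on $\overline\Omega$ for large $T$. Take for $B$ a ball containing $\overline\Omega$.
\end{proof}

Case (b) and Theorem \ref{thmMain} prove the first half of Theorem \ref{thmConvex}. They prove it for every $m$, and with properness weakened to $\Hh^m(\lim\varphi\cap\Omega)=0$.

\section{Minimal surfaces near a compact set}

The main step towards Theorem \ref{thmSharp}(b) is the following.

\begin{proposition}\label{propKey}
Let $K\subset\R^n$ be compact and nonempty, $n\ge3$, $\lambda>\tau_2(K)$ and $\eps>0$. Then $U_{3\eps}(K)$ contains a compact minimal surface with first Dirichlet eigenvalue less than $\lambda+\eps$.
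\end{proposition}

We first show that approximate Weierstrass data can be corrected. We then build such data from any family of weighted flat disks whose boundary conormals nearly cancel. Finally, if no suitable family exists, the Hahn--Banach theorem produces a vector field showing that $\tau_2(K)\ge\lambda$.

For a vector-valued form $\alpha=\alpha_1ds_1+\alpha_2ds_2$, in a holomorphic coordinate $s_1+is_2$, let $|\alpha|^2$ be the density $(|\alpha_1|^2+|\alpha_2|^2)\,ds_1ds_2$. It does not depend on the coordinate. For a $(1,0)$-form $\theta$ put $dA_\theta=\frac12|\re\theta|^2=\frac14|\theta|^2$. This is the area element of $\psi$ when $\psi$ is conformal and $d\psi=\re\theta$.

\subsection*{Removing periods}

\begin{lemma}\label{lemLoc}
For each $d$ there is a constant $c_d$ with the following property. On a Riemann surface $\Sigma$, let $u$ be a Lipschitz function with compact support and $V$ a locally integrable signed density. Let $\beta$ be an $\R^d$-valued form that is locally the differential of a Lipschitz map. Suppose that $\delta>0$ and
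\[
\int_\Sigma|du|^2+u^2\big(V+c_d\delta^{-2}|\beta|^2\big)<0 .
\]
Then there are a Riemann surface $\tilde\Sigma$ with a locally biholomorphic map to $\Sigma$, a compactly supported Lipschitz function $\tilde u$ on $\tilde\Sigma$, and a map $b\colon\tilde\Sigma\to\R^d$, such that
\[
db=\beta,\qquad |b|<\delta,\qquad\int_{\tilde\Sigma}|d\tilde u|^2+\tilde u^2V<0 .
\]
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is compact and connected, with $u=0$ near its boundary. Let $\hat\Sigma$ be the covering with deck group $H_1(\Sigma,\Z)=\Z^g$. On $\hat\Sigma$ we have $\beta=db_0$, and deck transformations change $b_0$ by constants. Integrating closed forms dual to a basis of $H_1(\Sigma,\Z)$ gives a smooth proper map $a\colon\hat\Sigma\to\R^g$, which turns the deck group into the group of integer translations.

By scaling, choose $\chi\in C_c^\infty(\{|y|<\delta\})$ and $\chi_1\in C_c^\infty(\R^g)$ of unit $L^2$ norm, with $\int|\nabla\chi|^2=c_d\delta^{-2}$ and $\int|\nabla\chi_1|^2\le\eta$. Here $\eta>0$ is as small as we wish. The functions
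\[
u_{y,s}=u\,\chi(b_0-y)\,\chi_1(a-s),\qquad (y,s)\in\R^d\times[0,1]^g,
\]
have compact support in $\hat\Sigma$. Integrating over these $(y,s)$ and over $\hat\Sigma$ is the same as integrating over $\R^d\times\R^g$ and over a fundamental domain. The mixed terms vanish, because $\int\chi\nabla\chi=0$ and $\int\chi_1\nabla\chi_1=0$. Therefore
\[
\iint\Big(\int_{\hat\Sigma}|du_{y,s}|^2+u_{y,s}^2V\Big)dy\,ds\le\int_\Sigma|du|^2+u^2\big(V+c_d\delta^{-2}|\beta|^2+\eta|da|^2\big).
\]
The right side is negative for small $\eta$. So the inner integral on the left is negative for some $(y,s)$. Take $\tilde u=u_{y,s}$, $b=b_0-y$, and $\tilde\Sigma=\{|b|<\delta\}\cap\inte\hat\Sigma$.
\end{proof}

Fix a null vector $\ell$, to be chosen later. Let $\mathfrak a$ be the complex vector space of the linear maps
\[
R\longmapsto sR+(\ell\cdot R)w-(w\cdot R)\ell,\qquad s\in\C,\quad w\cdot\ell=0,
\]
with the Hilbert--Schmidt norm. It has dimension $n-1$, and a direct computation shows that its elements commute. Their exponentials are multiples of complex orthogonal maps, so they preserve null vectors. Let $\ell'$ be null with $\ell\cdot\ell'=1$. We may take $w\cdot\ell'=0$, and then the exponential sends $\ell'$ to $e^s(\ell'+w-\frac12(w\cdot w)\ell)$. Every null $R$ with $\ell\cdot R\ne0$ has this form, with $e^s=\ell\cdot R$ and with $e^sw$ the component of $R$ orthogonal to $\ell$ and $\ell'$.

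A \emph{block} is a compact Riemann surface $\Sigma$ with boundary, not necessarily connected, together with:
\begin{itemize}
\item a smooth $\C^n$-valued $(1,0)$-form $\theta$ with $\theta\cdot\theta=0$;
\item a smooth $\mathfrak a$-valued $(0,1)$-form $f$, such that $\partial_{\bar z}\Theta=f_0\Theta$ whenever $\theta=\Theta\,dz$ and $f=f_0\,d\bar z$;
\item Lipschitz maps $x\colon\Sigma\to\R^n$ and $u\colon\Sigma\to[0,\infty)$.
\end{itemize}
We require each boundary circle to have a collar with a holomorphic coordinate $t$, $1\le|t|<1+\eta$, in which $f=0$, $x$ and $u$ are constant, and $\theta=R\,dt/t$ with $R$ null. We call this circle a \emph{port} $(R,x,u)$ with \emph{residue} $R$. Two ports $(R,x,u)$ and $(-R,x,u)$ can be sewn by $tt'=1$, and the result is again a block.

Put $A=2c_n\eps^{-2}$. The \emph{cost} and the \emph{defect} of a block are
\[
J=\int_\Sigma|du|^2+u^2\big(A|\re\theta-dx|^2-\lambda\,dA_\theta\big),\qquad \mathcal D=\int_\Sigma|f|^2 .
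\]
Both are additive under sewing. Note that $\lambda>0$.

\begin{lemma}\label{lemCorr}
There is $C_0=C_0(n,\lambda,\eps)$ with the following property. If a block has $u=0$ at all ports and $J+C_0(\max u^2)\,\mathcal D<0$, then $U_\eps(x(\Sigma))$ contains a compact minimal surface with first Dirichlet eigenvalue less than $\lambda+\eps$.
\end{lemma}

\begin{proof}
Fill the ports with disks and extend $f$ by zero. On the resulting closed surface, Hodge theory gives an orthogonal decomposition $f=\bar\partial g+f'$, with $f'$ a harmonic $(0,1)$-form. The form $\beta=dg+f'$ is closed and has $(0,1)$-part $f$. Since $\int|\partial g|^2=\int|\bar\partial g|^2$, we have $\int|\beta|^2\le2\mathcal D$.

Choose $\delta>0$ so small that $\delta'=e^\delta-1$ satisfies $\delta'<1$ and
\[
(\lambda+\eps)(1-\delta')^2-2A\delta'^2\ge\lambda .
\]
Put $C_0=2c_{2n-2}\delta^{-2}$. Lemma \ref{lemLoc} applies on $\inte\Sigma$ with $V=A|\re\theta-dx|^2-\lambda\,dA_\theta$. It gives $\tilde\Sigma$, $\tilde u$ and $b\colon\tilde\Sigma\to\mathfrak a$ with $\bar\partial b=f$ and $|b|<\delta$. As $\mathfrak a$ is commutative, the form $\theta'=e^{-b}\theta$ is holomorphic. Also $\theta'\cdot\theta'=0$ and $|\theta'-\theta|^2\le\delta'^2|\theta|^2$. By the choice of $\delta$,
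\[
\tfrac A2|\re\theta'-dx|^2-(\lambda+\eps)\,dA_{\theta'}\le V .
\]

So Lemma \ref{lemLoc} applies a second time, to $\tilde u$, the closed form $\re\theta'-dx$, the density $-(\lambda+\eps)dA_{\theta'}$, and with $\eps$ in place of $\delta$. On a new Riemann surface we obtain $b'$ with $|b'|<\eps$ such that $\psi=x+b'$ satisfies $d\psi=\re\theta'$. We also obtain a compactly supported $u'$ with
\[
\int|du'|^2<(\lambda+\eps)\int u'^2\,dA_{\theta'} .
\]
This inequality holds on some component, and there $\theta'$ has only isolated zeros. Logarithmic cutoffs make $u'$ vanish near these zeros and preserve the inequality. Now restrict $\psi$ to a smooth compact connected domain that avoids the zeros and contains the support of $u'$ in that component.
\end{proof}

\subsection*{Three kinds of blocks}

We first describe how to turn a simple pole into a port. Let $\Theta$ be holomorphic on $|t|<1$, with $\Theta\cdot\Theta=0$ and $0<\sup|\Theta|\le\Gamma\,|\ell\cdot\Theta(0)|$. On a smaller disk we can write $\Theta(t)=e^{a(t)}\Theta(0)$, with $a$ holomorphic and $\mathfrak a$-valued and $|a(t)|\le C|t|$. That disk and the constants $C$ in this paragraph depend only on $\Gamma$ and $\ell$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. For large $L$, replace $a(t)$ by $\chi(e^L|t|)\,a(t)$ and remove the disk $|t|<e^{-L}$. The form $\Theta\,dt/t$ becomes a form $\theta$ having a port with residue $\Theta(0)$, and $f=a\,\bar\partial[\chi(e^L|t|)]$. On $e^{-L}\le|t|<1$,
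\begin{equation}\label{trunc}
\int|f|^2\le Ce^{-2L},\qquad\int|\theta|^2\le CL\sup|\Theta|^2 .
\end{equation}
We call this \emph{truncation at length $L$}.

\begin{lemma}[Tubes]\label{lemTube}
Let $R$ be null, $\kappa>0$, $u,u'\ge0$ and $\bar u=\max(u,u')>0$. Suppose that $|x-x'|+|u-u'|/\bar u\le\kappa$. Then there is a block with ports $(-R,x,u)$ and $(R,x',u')$, zero defect, and cost at most $C\kappa\bar u^2|R|$, where $C$ depends only on $A$.
\end{lemma}

\begin{proof}
Take the annulus $e^{-T}\le|t|\le1$ with $\theta=R\,dt/t$ and $f=0$. Interpolate $x$ and $u$ linearly in $\log|t|$ on the middle third. The cost is at most $C\bar u^2(T|R|^2+\kappa^2/T)$. Choose $T=\kappa/|R|$.
\end{proof}

The tube with $x'=x$, $u'=0$ and $\kappa=1$ will be called a \emph{cap}.

\begin{lemma}[Junctions]\label{lemJunc}
Let $R_1,\dots,R_p$ be null vectors with $\sum R_j=0$ and $\ell\cdot R_j\ne0$. Let $x\in\R^n$ and $u\ge0$. For every $\eta>0$ there is a block on which $x$ and $u$ take these constant values, whose ports are exactly the $(R_j,x,u)$, and with $J<\eta$ and $\mathcal D<\eta$.
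\end{lemma}

\begin{proof}
Suppose first that the $R_j$ are the residues of a meromorphic form $\theta$ on the Riemann sphere, with $\theta\cdot\theta=0$, whose only poles are simple poles $z_1,\dots,z_p\in\C$. Truncate $\theta/q$ at length $L=\sqrt q$ at every pole, where $q$ is a large integer. By \eqref{trunc} this block has $J\le CL/q^2$ and $\mathcal D\le Ce^{-2L}$. Pull it back to the $q$-sheeted branched covering $y^q=\prod(z-z_j)$, which is totally ramified over each $z_j$. The residues $R_j/q$ become $R_j$, while $J$ and $\mathcal D$ are multiplied by $q$. Both upper bounds tend to zero as $q\to\infty$.

In general we may split the list, and so assume that no proper nonempty sublist has sum zero. Choose a null vector $\ell'$ with $\ell\cdot\ell'=1$ such that the numbers $a_j=\ell'\cdot R_j$ are nonzero, and the sums $A_j=a_1+\dots+a_j$ are nonzero for $j<p$. Since $R_j$ is null,
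\[
R_j=a_j\ell+w_j-\frac{w_j\cdot w_j}{2a_j}\,\ell',\qquad w_j\cdot\ell=w_j\cdot\ell'=0 .
\]
Moreover $\sum a_j=0$ and $\sum w_j=0$. With $z_j=T^j$, put
\[
\omega=\sum\frac{a_j\,dz}{z-z_j},\qquad\alpha=\sum\frac{w_j\,dz}{z-z_j},\qquad\theta=\omega\ell+\alpha-\frac{\alpha\cdot\alpha}{2\omega}\,\ell' .
\]
The forms $\omega$ and $\alpha$ are regular at infinity, so $\omega$ has $p-2$ zeros.

We claim that these zeros are simple and finite for large $T$. Fix $2\le j\le p-1$. In the variable $y=z/T^j$, the form $\omega$ converges as $T\to\infty$ to $(A_{j-1}/y+a_j/(y-1))\,dy$. The limit vanishes at $y=A_{j-1}/A_j\notin\{0,1\}$. By Hurwitz's theorem we obtain $p-2$ distinct zeros, and the claim follows.

Thus $\theta\cdot\theta=0$, and $\theta$ has only simple poles. Its residue at $z_j$ is $R_j$. Its other poles $y_i$, if any, have residues $b_i\ell'$, and $\sum b_i=0$ by the residue theorem. Apply the first case to $\theta$ and to the form $-\ell'\sum b_i\,dz/(z-y_i)$, and sew the ports with residues $\pm b_i\ell'$ in pairs.
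\end{proof}

A \emph{weighted disk} $(D,u)$ is a closed flat round disk $D\subset\R^n$ with a function $u>0$ whose logarithm is affine. Let $\nu$ be the outer unit conormal of $\partial D$, and put
\[
\mathcal Q(D,u)=\int_D|\nabla u|^2-\lambda u^2 .
\]
For each $D$ fix a unit vector $e_3$ normal to it. The vectors $\nu\pm ie_3$ are null.

\begin{lemma}[Disks]\label{lemDisk}
Let $(D,u)$ be a weighted disk of radius $r$, with $\ell\cdot(\nu\pm ie_3)\ne0$ along $\partial D$. For large $k$ there are blocks, with $x$ taking values in $D$ and with weight $u\circ x$, such that $J\to2\mathcal Q(D,u)$ and $\mathcal D\to0$ as $k\to\infty$. Their ports are
\[
\Big(-\frac rk\big(\nu(y)\pm ie_3\big),\ y,\ u(y)\Big),
\]
where $y$ runs over $2k$ equally spaced points of $\partial D$ and the signs alternate.
\end{lemma}

\begin{proof}
Write $D=\{x_0+r\re(z\xi):|z|\le1\}$, where $\xi=e_1-ie_2$ with $e_1,e_2$ orthonormal. On the Riemann sphere put $x(z)=x_0+r\re(z\xi)$ for $|z|\le1$, and $x(z)=x(1/\bar z)$ for $|z|\ge1$. Consider the Weierstrass form of the saddle tower with $2k$ wings,
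\[
\theta=r\,\frac{\xi+2z^{k-1}e_3-z^{2k-2}\bar\xi}{1+z^{2k}}\,dz .
\]
Since $\xi\cdot\xi=0$ and $\xi\cdot\bar\xi=2$, we have $\theta\cdot\theta=0$. In the coordinate $1/z$, both $\theta$ and $x$ have the same expressions with $(\xi,e_3)$ replaced by $(\bar\xi,-e_3)$.

The poles of $\theta$ are the roots $\zeta$ of $\zeta^{2k}=-1$. Near $\zeta$ put $z=\zeta e^{t/k}$, with $|t|<1$. These $2k$ coordinate disks are disjoint, and in each of them
\[
\theta=\frac rk\,\frac{\zeta e^{t/k}\xi+2\zeta^ke^te_3+\bar\zeta e^{2t-t/k}\bar\xi}{1-e^{2t}}\,dt=\Theta(t)\frac{dt}t .
\]
Here $|\Theta|\le C/k$ and $\Theta(0)=-\frac rk(\re(\zeta\xi)+\zeta^ke_3)$. We have $\re(\zeta\xi)=\nu(x(\zeta))$, and $\zeta^k=\pm i$ alternately.

Truncate at length $L=\sqrt k$ at each pole. By the hypothesis on $\ell$, the constant $\Gamma$ can be taken independent of $k$ and $\zeta$. In each coordinate disk replace $x(t)$ by $x(\chi_0(|t|)t)$, where $\chi_0$ is a fixed cutoff equal to $0$ on $[0,1/2]$ and to $1$ near $1$. In the coordinate $t$, the maps $x$ and $u\circ x$ are $O(1/k)$-Lipschitz. So by \eqref{trunc} the coordinate disks together contribute $O(L/k)$ to the cost and $O(ke^{-2L})$ to the defect.

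On the rest of $\{|z|\le1\}$, the function $|1+z^{2k}|$ is bounded below independently of $k$. Hence $|\theta/dz-r\xi|\le C|z|^{k-1}$ there, and $\int|\re\theta-dx|^2=O(1/k)$. The coordinate disks cover an area $O(1/k)$, so the cost of this part tends to $\mathcal Q(D,u)$. The same holds on $\{|z|\ge1\}$ by symmetry.
\end{proof}

\subsection*{Proof of Proposition \ref{propKey}}

Suppose that the conclusion fails. Let $0<\kappa<\min(1,\eps)$. Partition $\R^n\times\R$ into a grid of half-open cubes $Q$ of diameter $\kappa$, with centers $(x_Q,s_Q)$. Let $\mathcal V$ be the space of finitely supported functions from the set of cubes to $\R^n$. To a weighted disk we associate $v(D,u)\in\mathcal V$ by
\[
v(D,u)(Q)=\int_{I_Q}\nu\,ds,\qquad I_Q=\{y\in\partial D:(y,\log u(y))\in Q\}.
\]
Each $I_Q$ is a finite union of arcs and points. For a constant $C_1$, put
\[
\|v\|=C_1\sum_Qe^{2s_Q}|v(Q)|,\qquad \mathcal Q'(D,u)=\mathcal Q(D,u)+C_1\kappa\int_{\partial D}u^2 .
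\]

\medskip
\noindent\emph{Step 1. There is $C_1$, depending only on $n$ and $A$, such that}
\begin{equation}\label{nonneg}
\sum c_i\,\mathcal Q'(D_i,u_i)+\Big\|\sum c_i\,v(D_i,u_i)\Big\|\ge0
\end{equation}
\emph{for all finite families of weighted disks in $U_\eps(K)$ and all $c_i\ge0$.}

By homogeneity, continuity and repetition of disks, it suffices to treat $c_i=1$. Put $v=\sum v(D_i,u_i)$. Fix once and for all a basis $\xi_1,\dots,\xi_n$ of $\C^n$ made of null vectors. Choose $\ell$ so that $\ell\cdot\xi_j\ne0$ for all $j$ and so that Lemma \ref{lemDisk} applies to every $D_i$. This is possible because each equation $\ell\cdot R=0$ defines a set of real codimension two among the null vectors, and $R$ ranges over finitely many circles and points.

Take the blocks of Lemma \ref{lemDisk} for all the disks, with the same large $k$. If a port $(R,y,u)$ has $(y,\log u)\in Q$, sew to it a tube ending in the port $(R,x_Q,e^{s_Q})$. By Lemma \ref{lemTube}, these tubes cost in total at most $C\kappa\sum\int_{\partial D_i}u_i^2+o(1)$ as $k\to\infty$.

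Let $R_Q$ be the sum of the residues now sitting at $(x_Q,e^{s_Q})$. The terms $\pm ie_3$ alternate, and the remaining terms form Riemann sums. Hence $R_Q\to-v(Q)/\pi$. Write $-R_Q=\sum a_j\xi_j$, so that $\sum|a_j\xi_j|\le C|R_Q|$. The residues at $(x_Q,e^{s_Q})$, together with the nonzero vectors $a_j\xi_j$, have sum zero. Take a junction for the negatives of all these vectors, with arbitrarily small cost and defect. Sew it to the tubes, and close its remaining ports with caps. The caps cost at most $Ce^{2s_Q}|R_Q|$. Only finitely many cubes occur, independently of $k$.

We obtain blocks with $u=0$ at all ports and $x(\Sigma)\subset U_{2\eps}(K)$. As $k\to\infty$, $\max u$ stays bounded, $\mathcal D\to0$, and
\[
\limsup J\le2\sum\mathcal Q(D_i,u_i)+C\kappa\sum\int_{\partial D_i}u_i^2+C\sum_Qe^{2s_Q}|v(Q)| .
\]
The constant $C$ comes only from the tubes, the caps and the basis $\xi_j$, so it depends only on $n$ and $A$. Take $C_1=C/2$. If \eqref{nonneg} failed, then Lemma \ref{lemCorr} would give, for large $k$, the surface that we assumed not to exist.

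\medskip
\noindent\emph{Step 2. Duality.} For $v\in\mathcal V$ let
\[
P(v)=\inf\Big\{\sum c_i\,\mathcal Q'(D_i,u_i)+\Big\|v+\sum c_i\,v(D_i,u_i)\Big\|\Big\},
\]
where the infimum is over the families of Step 1. By \eqref{nonneg}, $-\|v\|\le P(v)\le\|v\|$. Moreover $P$ is sublinear, and $P(-v(D,u))\le\mathcal Q'(D,u)$. By the Hahn--Banach theorem there is a linear functional below $P$. It has the form $\sum_Q e^{2s_Q}\langle Y_Q,v(Q)\rangle$ with $|Y_Q|\le C_1$.

Let $Y_\kappa\colon\R^n\times\R\to\R^n$ be equal to $Y_Q$ on $Q$. On $I_Q$ we have $|e^{2s_Q}-u^2|\le2\kappa u^2$. So every weighted disk in $U_\eps(K)$ satisfies
\begin{equation}\label{dual}
\mathcal Q(D,u)+\int_{\partial D}u^2\langle Y_\kappa(y,\log u),\nu\rangle\,ds\ge-3C_1\kappa\int_{\partial D}u^2 .
\end{equation}

\medskip
\noindent\emph{Step 3. Averaging.} Fix a smooth probability density $\phi$ supported in $\{|z|<\eps/2\}\subset\R^n$, and put
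\[
X_\kappa(y)=\frac\kappa2\int_{-1/\kappa}^{1/\kappa}\int_{\R^n}\phi(z)\,Y_\kappa(y+z,s)\,dz\,ds .
\]
The fields $X_\kappa$ and all their derivatives are bounded independently of $\kappa$. So along some sequence $\kappa\to0$ they converge locally uniformly to a smooth field $X$.

Let $(D,u)$ be a weighted disk in $U_{\eps/2}(K)$. Apply \eqref{dual} to $(D+z,\,e^su(\cdot-z))$, divide by $e^{2s}$, and average in $z$ and $s$ as above. Shifting $s$ by $\log u$ changes the average of $Y_\kappa$ by at most $C_1\kappa|\log u|$. Letting $\kappa\to0$, we get
\[
0\le\mathcal Q(D,u)+\int_{\partial D}u^2\langle X,\nu\rangle
=\int_D|\nabla u|^2-\lambda u^2+u^2\diver_SX+2u\langle\nabla u,X\rangle ,
\]
where $S$ is the direction of the plane of $D$.

Given $x\in K$ and a $2$-plane $S$, take $u(y)=\exp(-\langle X^S(x),y-x\rangle)$ and let $D$ shrink to $x$. We find $\diver_SX(x)-|X^S(x)|^2\ge\lambda$. Thus $\tau_2(K)\ge\lambda$, a contradiction. \qed

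\section{Complete surfaces}\label{secComplete}

We now assemble compact minimal surfaces into complete ones. The inductive step is a standard use of Theorems \ref{merg} and \ref{adfl}.

\begin{lemma}\label{lemExt}
Let $\psi\colon M_0\to\R^n$ be a compact minimal surface, and let $\psi'\colon\Sigma\to\R^n$ be a finite disjoint union of such surfaces. Let $O$ be an open set containing $\psi(\partial M_0)\cup\psi'(\Sigma)$. Suppose that each component of $\Sigma$ has a boundary point whose image can be joined to $\psi(\partial M_0)$ within $O$. Then for every $\delta>0$ there is a nondegenerate compact minimal surface $\psi_1\colon M_1\to\R^n$, with $M_0\sqcup\Sigma\subset\inte M_1$, such that:
\begin{itemize}
\item[(i)] $\psi_1$ is $\delta$-close in $C^1$ to $\psi$ on $M_0$ and to $\psi'$ on $\Sigma$;
\item[(ii)] $\psi_1(M_1\setminus\inte M_0)\subset O$ and $\psi'(\partial\Sigma)\subset U_\delta(\psi_1(\partial M_1))$;
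\item[(iii)] the intrinsic distance from $M_0$ to $\partial M_1$ is greater than $1$.
\end{itemize}
If $M_0$ and $\Sigma$ are disks, then $M_1$ can be taken to be a disk.
\end{lemma}

\begin{proof}
Enlarge $M_0$ and $\Sigma$ slightly, and attach one strip between $M_0$ and each component of $\Sigma$. This gives an open Riemann surface containing a connected set $Z$ as in Theorem \ref{merg}, made of $M_0$, $\Sigma$ and one arc for each component.

Map each arc to an immersed curve $c$ in $O$ that continues the given immersions near its ends. Since $n\ge3$, there is a unit normal field $e$ along $c$ such that the null vector $\dot c-i|\dot c|e$ agrees near the ends with the values of $2\partial\psi$ and $2\partial\psi'$ on the tangent of the arc. So Theorem \ref{merg} applies. Restrict the resulting immersion to a thin compact regular neighborhood $M'$ of $Z$. Then (i) and (ii) hold for $M'$.

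Next approximate uniformly on $M'$ by Theorem \ref{adfl}(a). By interior estimates for harmonic maps, this approximation is $C^1$ on $Z$ and preserves nondegeneracy. Finally, take for $M_1$ a sufficiently large compact domain in $\inte M'$. Completeness gives (iii).
\end{proof}

Suppose that we iterate this step, obtaining $\psi_j\colon M_j\to\R^n$ with $M_j\subset\inte M_{j+1}$. We always choose $\psi_{j+1}$ so close to $\psi_j$ in $C^1(M_j)$ that the sequence converges on $M=\bigcup M_j$, and that the limit $\varphi$ inherits the finitely many open conditions imposed at each step. Then $\varphi$ is a conformal minimal immersion of a connected surface, and it is complete by (iii).

\begin{proof}[Proof of Theorem \ref{thmSharp}(b)]
Let $\eps_1>\diam K$ and $\eps_{j+1}=\eps_j/2$. We construct $\psi_j$ so that the curves $\Gamma_j=\psi_j(\partial M_j)$ satisfy $K\subset U_{\eps_j}(\Gamma_j)$. Start with a flat disk whose boundary meets $K$.

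Given $\psi_j$, choose $0<\delta_j<\eps_{j+1}/2$, with $\delta_j\le\delta_{j-1}/2$ if $j>1$. Take it so small that $U_{3\delta_j}(\Gamma_j)$ is covered by balls whose squared radii have sum less than $1/j$. Let $\Sigma_j$ be the disjoint union of the following surfaces, all lying in $U_{\eps_{j+1}}(K)$:
\begin{itemize}
\item finitely many flat disks whose boundaries pass through the points of an $(\eps_{j+1}/2)$-net of $K$;
\item if $\tau_2(K)<\infty$, a surface from Proposition \ref{propKey} with first Dirichlet eigenvalue less than $\tau_2(K)+1/j$.
\end{itemize}
Put $O=U_{\delta_j}(\Gamma_j)\cup U_{\eps_j}(K)$. Every point of $U_{\eps_{j+1}}(K)$ lies in a ball of radius $\eps_j$ centered on $K$, and each such ball meets $\Gamma_j$. So Lemma \ref{lemExt} applies with some $\delta\le\delta_j$. It gives $\psi_{j+1}$ with $K\subset U_{\eps_{j+1}}(\Gamma_{j+1})$. We preserve the eigenvalue bound, which is a $C^1$-open condition.

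By (i), (ii) and induction on $i\ge j$, the set $\psi_i(M_i\setminus\inte M_j)$ lies within distance $\delta_j+\dots+\delta_{i-1}<2\delta_j$ of $\Gamma_j\cup U_{\eps_j}(K)$. Hence $\varphi$ is bounded, and
\[
\lim\varphi\subset U_{3\delta_j}(\Gamma_j)\cup U_{3\eps_j}(K)\qquad\text{for all }j .
\]
It follows that $\Hh^2(\lim\varphi\setminus U_\eta(K))=0$ for every $\eta>0$. So $\Hh^2(\lim\varphi\setminus K)=0$. Also $K\subset U_{2\eps_j}(\varphi(\partial M_j))$ for all $j$, so $K\subset\lim\varphi$.

The surfaces $\Sigma_j$ leave every compact subset of $M$. Therefore \eqref{persson} gives $\inf\ess(M)\le\tau_2(K)$. The reverse inequality is part (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmConvex}, second half]
Let $D\subset\partial\Omega$ be a closed flat disk and let $p\in\Omega$. The disks $D_t=(1-t)D+tp$, $0<t\le1/2$, lie in $\Omega$ and leave every compact subset of $\Omega$ as $t\to0$. Their first Dirichlet eigenvalues are all less than some $\lambda<\infty$. Exhaust $\Omega$ by smooth strictly convex domains $\Omega_j\Subset\Omega_{j+1}$.

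We construct compact minimal disks $\psi_j\colon M_j\to\Omega$ with
\begin{equation}\label{proper}
\psi_j(\partial M_j)\subset\Omega\setminus\overline{\Omega_j},\qquad\psi_{j+1}(M_{j+1}\setminus\inte M_j)\subset\Omega\setminus\overline{\Omega_j}.
\end{equation}
Start with a disk $D_t$ that misses $\overline{\Omega_1}$. Given $\psi_j$, apply Lemma \ref{lemExt} with the connected set $O=\Omega\setminus\overline{\Omega_j}$ and with $\Sigma$ a disk $D_t\subset O$. The resulting disk lies in some $\Omega_i$ with $i>j+1$.

Now apply Theorem \ref{adfl}(b) with $\Omega'=\Omega_j$ and $\Omega''=\Omega_i$. Choose the domain $C$ so large that it contains $M_j\cup\Sigma$ in its interior and that its boundary is at intrinsic distance greater than $1$ from $M_j$. This moves the boundary of the disk outside $\overline{\Omega_{j+1}}$. After shrinking the disk slightly, we obtain $\psi_{j+1}$ satisfying \eqref{proper} and (iii). We keep the first eigenvalue of $\Sigma$ below $\lambda$.

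The limit $\varphi$ is a complete minimal immersion of an increasing union of disks. It is proper in $\Omega$ by \eqref{proper}, and $\inf\ess(M)\le\lambda$ by \eqref{persson}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADFL} A. Alarc\'on, B. Drinovec Drnov\v sek, F. Forstneri\v c and F. J. L\'opez, \emph{Every bordered Riemann surface is a complete conformal minimal surface bounded by Jordan curves}, Proc. London Math. Soc. \textbf{111} (2015), 851--886; arXiv:1503.00775.

\bibitem{AFL} A. Alarc\'on, F. Forstneri\v c and F. J. L\'opez, \emph{Embedded minimal surfaces in $\R^n$}, Math. Z. \textbf{283} (2016), 1--24; arXiv:1409.6901.

\bibitem{All} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. \textbf{95} (1972), 417--491.

\bibitem{BJM1} G. P. Bessa, L. P. Jorge and L. Mari, \emph{On the spectrum of bounded immersions}, arXiv:1211.6059.

\bibitem{BJM2} G. P. Bessa, L. P. Jorge and L. Mari, \emph{On the principal eigenvalue of the truncated Laplacian, and submanifolds with bounded mean curvature}, arXiv:2109.14740.

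\bibitem{BJMo} G. P. Bessa, L. P. Jorge and J. F. Montenegro, \emph{On the essential spectrum of Nadirashvili-Martin-Morales minimal surfaces}, arXiv:0809.1173.

\bibitem{BM} G. P. Bessa and J. F. Montenegro, \emph{An extension of Barta's theorem and geometric applications}, Ann. Global Anal. Geom. \textbf{31} (2007), 345--362.

\bibitem{Bro} R. Brooks, \emph{The fundamental group and the spectrum of the Laplacian}, Comment. Math. Helv. \textbf{56} (1981), 581--598.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger operators}, Springer, 1987.

\bibitem{DL} H. Donnelly and P. Li, \emph{Pure point spectrum and negative curvature for noncompact manifolds}, Duke Math. J. \textbf{46} (1979), 497--503.

\bibitem{FS} S. Fu and E. J. Straube, \emph{Compactness of the $\bar\partial$-Neumann problem on convex domains}, J. Funct. Anal. \textbf{159} (1998), 629--641.

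\bibitem{GLMM} E. S. Gama, J. H. S. de Lira, L. Mari and A. A. de Medeiros, \emph{A barrier principle at infinity for varifolds with bounded mean curvature}, arXiv:2004.08946.

\bibitem{Kar} H. Karcher, \emph{Embedded minimal surfaces derived from Scherk's examples}, Manuscripta Math. \textbf{62} (1988), 83--114.

\bibitem{MM} F. Mart\'in and S. Morales, \emph{Complete proper minimal surfaces in convex bodies of $\R^3$}, Duke Math. J. \textbf{128} (2005), 559--593.

\bibitem{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{Nad} N. Nadirashvili, \emph{Hadamard's and Calabi-Yau's conjectures on negatively curved and minimal surfaces}, Invent. Math. \textbf{126} (1996), 457--465.

\bibitem{Nash} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. \textbf{63} (1956), 20--63.

\bibitem{Sal} I. M. C. Salavessa, \emph{On the spectrum of $\bar X$-bounded minimal submanifolds}, arXiv:0901.1246.

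\bibitem{Tra} M. Traizet, \emph{An embedded minimal surface with no symmetries}, J. Differential Geom. \textbf{60} (2002), 103--153.

\bibitem{Yau} S.-T. Yau, \emph{Review of geometry and analysis}, Asian J. Math. \textbf{4} (2000), 235--278.

\end{thebibliography}

\end{document}
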